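\documentclass{llncs}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A polynomial-time algorithm for multiterminal cuts on surfaces with terminals on few faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a weighted graph and a set of terminals, the \emph{minimum multiterminal cut problem} asks for a cheapest way of disconnecting the terminals from one another. We solve it in polynomial time when the graph is embedded in a surface of fixed Euler genus $g$ and the terminals, however many, lie on a fixed number $k$ of faces. Both edges and vertices may be deleted, the graph may be directed, and the terminals may be grouped into clusters. In undirected graphs, the degree of the polynomial is $O(\sqrt{(g+1)(g+k)})$, which is optimal up to a logarithmic factor under the Exponential Time Hypothesis, and we determine the hereditary classes of demand graphs for which tractability extends to the minimum multicut problem. Previously, a polynomial-time algorithm for every fixed $k$ was known only for edge deletion in undirected planar graphs, without clusters; on other surfaces, the number of terminals had to be bounded.
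\end{abstract}

\section{Introduction}\label{sectIntro}

This paper deals with exact algorithms for separating many terminals in a graph drawn on a surface. Such problems are \textbf{NP}-hard even in the plane. We restrict the position of the terminals, and leave their number arbitrary.

An instance consists of a graph $G=(V,E)$, a weight function $w: V\cup E\rightarrow \mathbb{Z}^+\cup\{\infty\}$, and a loopless \emph{demand graph} $H$ on a set $T\subseteq V$ of \emph{terminals}. The graphs $G$ and $H$ are both undirected or both directed, and we write $n=|V|+|E|$. A \emph{multicut} is a set $S\subseteq V\cup E$ such that $G-S$ has no path from $s$ to $t$ for any edge $(s,t)$ of $H$. The \emph{minimum multicut problem} (\textsc{MinMC}) asks for a multicut of minimum weight. Infinite weights give the usual edge and vertex versions, with or without deletable terminals. When $H$ is complete, we obtain the \emph{minimum multiterminal cut problem} (\textsc{MinMTC}), also called multiway cut. When $T$ is partitioned into \emph{clusters} and $H$ consists of all pairs of terminals from different clusters, we obtain the \emph{minimum multi-cluster cut problem} (\textsc{MinMCC}). Unless stated otherwise, the earlier results below concern edge deletion in undirected graphs.

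\textsc{MinMTC} is \textbf{NP}-hard for $|T|=3$ \cite{Dahlhaus}, and for $|T|=2$ in directed graphs \cite{GVY04}. In planar graphs, it is \textbf{NP}-hard when $|T|$ is arbitrary \cite{Dahlhaus}, but solvable in time $2^{O(|T|)}n^{O(\sqrt{|T|})}$ \cite{KM}. Bentz \cite{Bentz12} proposed an algorithm for planar \textsc{MinMC} with fixed $|T|$. Colin de Verdi\`ere \cite{CdV} pointed out flaws in its proof, and solved \textsc{MinMC} in time $f(g,|T|)\,n^{O(\sqrt{g^2+g|T|+|T|})}$ on surfaces of Euler genus $g$. Under the Exponential Time Hypothesis (ETH), this exponent is optimal in the plane \cite{Marx}, and optimal up to a factor $O(\log(g+|T|))$ in general \cite{CCMM}, even for \textsc{MinMTC}.

A parameter that can be much smaller than $|T|$ is the number $k$ of faces needed to cover the terminals. Chen and Wu \cite{ChenWu} solved planar \textsc{MinMTC} in polynomial time for $k=1$. Larger values of $k$ were settled much later by Pandey and van Leeuwen \cite{PvL}, whose algorithm runs in time $2^{O(k^2\log k)}n^{O(\sqrt{k})}$. For \textsc{MinMC}, Bentz \cite{Bentz19} gave an algorithm for the planar case with $k=1$ that is FPT with respect to $|T|$, and Focke et al.\ \cite{FHLM} obtained the running time $f(g,|T|)\,n^{O(\sqrt{g^2+gk+k})}$ on any surface. As Focke et al.\ note, their bound, unlike that of \cite{PvL}, has a factor depending on the number of terminals.

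These results leave three questions open when $g$ and $k$ are fixed and $|T|$ is arbitrary. First, is \textsc{MinMTC} polynomial-time solvable on surfaces other than the sphere? Second, is it polynomial-time solvable when vertices are deleted, or when the graph is directed? (The vertex version was asked in 2011 for the outer face of a planar graph \cite{SE}. That case can be approached through Steiner trees in the vertex-face incidence graph, as in \cite{JPvL}, but we know of no result for more faces.) Third, which demand graphs other than complete graphs can be handled? Some restriction is needed here, since \textsc{MinMC} is \textbf{NP}-hard in stars \cite{GVY97}.

We answer these three questions with a single algorithm. Throughout, let
\[
\omega=\sqrt{(g+1)(g+k)}.
\]
In undirected graphs, we solve \textsc{MinMTC} and \textsc{MinMCC}, with weights on both edges and vertices, in time $2^{O((g+k)\omega)}n^{O(\omega)}$. Since $k\leq |T|$, the lower bounds of \cite{CCMM,Marx} apply to the exponent of $n$. In the plane, the running time is $2^{O(k^{3/2})}n^{O(\sqrt k)}$, which also improves on \cite{PvL}. In directed graphs, we solve both problems in time $n^{O((g+k)\omega)}$; we do not claim that this exponent is optimal. Finally, for a hereditary class of undirected demand graphs, \textsc{MinMC} is polynomial-time solvable for fixed $g$ and $k$ if the class excludes some matching, and \textbf{NP}-hard otherwise.

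Our approach comes from the main idea of \cite{Bentz12}, although we use none of the statements of that paper. The idea is to cut the dual of an optimal solution at a few \emph{joint-vertices}, and to replace each part by a cheapest one with the same joint-vertices and the same position with respect to the terminals. In our setting the number of joint-vertices is unbounded, so we cut recursively, at a few of them at a time. We describe the position of a part by homology rather than homotopy. Homology is the standard tool for a single cut on a surface \cite{CEN,EN}, but it appeared insufficient for several commodities \cite{CdV}. It does suffice when the coefficients are vectors indexed by $T$. The number of homology classes is then exponential, and our main point is that only polynomially many are needed, because the class of a part depends only on the few regions that it shares with the rest of the solution.

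We also borrow from other work. The labels we use follow Chekuri and Madan \cite{CM}, who designed approximation algorithms for the same families of demand graphs. The dynamic program is in the style of Dreyfus and Wagner \cite{DW}, with intervals of terminals as in \cite{EMV,KNvL}. Bounding the tree-width of a dual solution is central to \cite{CdV,FHLM,KM,PvL}.

Section \ref{sectStart} introduces the labels. Section \ref{sectPrelim} gives a linear certificate for multicuts and a bound on tree-width. In Section \ref{sectAlgo}, we decompose an optimal solution and derive the algorithm.

\section{The starting point}\label{sectStart}

We assume that $G$ is given with a cellular embedding in a closed connected surface of Euler genus $g$, orientable or not. Thus every face is an open disk, and $G$ is connected. (Connectivity always refers to the underlying undirected graph.) We are also given faces $F_1,\dots,F_k$ covering $T$; for fixed $k$, they can be found by enumeration. We assign each terminal to one face $F_i$ on which it lies, and discard from the list any face that receives no terminal. We may assume that $H$ has an edge and that some multicut has finite weight.

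We may also assume that all terminals have infinite weight. Indeed, for each terminal $t$, we can draw a new vertex inside the face assigned to $t$, and join it to $t$ by an edge (or by two opposite arcs). We give infinite weight to these new elements, and let the new vertex replace $t$ in $H$. This does not change the multicuts of finite weight.

The algorithm of \cite{Bentz12} begins by enumerating the partitions of $T$, of which we have too many. Instead, we attach to each vertex a \emph{label}, which is a set of terminals that this vertex must not reach. Let $N(t)$ be the set of neighbors of $t$ in $H$ (out-neighbors, if $H$ is directed). The set $\Lambda$ of labels is defined as follows.
\begin{itemize}
\item In the undirected case, $\Lambda$ consists of $\emptyset$ and the sets $T\setminus I$, where $I$ is a maximal independent set of $H$.
\item In the directed case, $\Lambda$ consists of all unions of sets $N(t)$, including $\emptyset$.
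\end{itemize}
The labels allowed at a terminal $t$ are
\[
\Lambda_t=\{L\in\Lambda : N(t)\subseteq L \text{ and } t\notin L\}.
\]
Let $h$ be the largest number of nonempty labels that form a chain under inclusion.

In the undirected case, $h=1$, and $\Lambda$ can be listed in time polynomial in $n$ and $|\Lambda|$ \cite{Tsukiyama}. In the directed case, a union with no redundant term yields a chain, so every label is a union of at most $h$ sets $N(t)$. Hence $|\Lambda|\leq(|T|+1)^h$, and $\Lambda$ can be listed by repeatedly taking unions. In this case, $h$ is also the largest number of arcs $(s_1,t_1),\dots,(s_h,t_h)$ of $H$ such that $(s_i,t_j)$ is not an arc for any $i<j$. Such a family is called an \emph{induced matching-extension} in \cite{CM}.

\begin{lemma}\label{lemLabels}
For every multicut $S$ of finite weight, there is a map $\lambda:V\rightarrow\Lambda$ such that:
\begin{enumerate}
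\item[(i)] $\lambda(t)\in\Lambda_t$ for every terminal $t$;
\item[(ii)] $\lambda(u)\subseteq\lambda(v)$ whenever $G-S$ has a path from $u$ to $v$;
\item[(iii)] every vertex with a nonempty label is reachable in $G-S$ from a terminal with a nonempty label.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertices of $S$, none of which is a terminal, receive the label $\emptyset$.

In the undirected case, the components of $G-S$ without terminals also receive $\emptyset$. The terminals of any other component are independent in $H$. We extend them to a maximal independent set $I$, and give the label $T\setminus I$ to the whole component. The three properties follow.

In the directed case, for $v\notin S$, let $\lambda(v)$ be the union of the sets $N(s)$ over all terminals $s$ that reach $v$ in $G-S$. This gives (ii), (iii) and $N(t)\subseteq\lambda(t)$. We have $t\notin\lambda(t)$ because $S$ is a multicut.\qed
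\end{proof}

\section{Preliminary definitions and results}\label{sectPrelim}

Inside each face $F_i$, we draw a new vertex $r_i$, called a \emph{root}. We join it to each terminal $t$ assigned to $F_i$ by a new edge $e_t$, called a \emph{spoke}. The resulting graph $G^+=(V^+,E^+)$ is cellularly embedded in the same surface. The spokes at $r_i$ order the terminals of $F_i$ cyclically, and divide $F_i$ into \emph{sectors}, one between each spoke and the next. Roots and spokes only serve for bookkeeping: multicuts are always taken in $G$.

We fix an orientation of each edge of $G^+$. Spokes leave their root, arcs keep their direction, and undirected edges are oriented arbitrarily. Let
\[
\Gamma=\mathbb{Z}_2^{T}\ \text{ in the undirected case},\qquad \Gamma=\mathbb{Z}^{T}\ \text{ in the directed case}.
\]
We identify each label with its characteristic vector in $\Gamma$. An element of $\Gamma$ is \emph{free} if it is zero (undirected case), or if all its coordinates are nonnegative (directed case). A sum of free elements is free.

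Consider a map $x:E^+\rightarrow\Gamma$. A set $S\subseteq V\cup E$ \emph{covers} $x$ if $x(e)$ is free for every edge $e$ of $G-S$. The map $x$ is a \emph{tension} if there is a map $p:V^+\rightarrow\Gamma$, equal to zero on all roots, such that $x(e)=p(v)-p(u)$ for every edge $e$ oriented from $u$ to $v$. The values of $p$ are not required to be labels. This is what will allow us to add up partial solutions that cross or overlap.

\begin{lemma}\label{lemCertificate}
Let $x$ be a tension such that $x(e_t)\in\Lambda_t$ for every terminal $t$. Then every set $S$ that covers $x$ is a multicut.
\end{lemma}
\begin{proof}
With $p$ as above, we have $p(t)=x(e_t)$ for every terminal $t$. Suppose that $(s,t)$ is an edge of $H$ and that $G-S$ has a path from $s$ to $t$. Summing $x$ along this path shows that $p(t)-p(s)$ is free. So the label $p(s)$ is contained in the label $p(t)$. However, $t\in N(s)\subseteq p(s)$ and $t\notin p(t)$.\qed
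\end{proof}

For a walk $\pi$ in $G^+$, which may use edges in either direction, let $x(\pi)$ be the sum over its steps of $x(e)$ or $-x(e)$, according to whether the edge $e$ is traversed forwards or backwards. For each face of $G^+$, we fix a closed walk along its boundary, called its \emph{facial walk}. The next lemma is a variant of the tree-cotree decomposition \cite{Eppstein03}.

\begin{lemma}\label{lemTests}
One can compute in polynomial time a set $\Pi$ of $g+k-1$ walks in $G^+$, each going from a root to a root and using every edge at most twice, with the following property. A map $x:E^+\rightarrow\Gamma$ is a tension if and only if $x(\pi)=0$ for all facial walks $\pi$ and all $\pi\in\Pi$.
\end{lemma}
\begin{proof}
Let $Y$ be a spanning forest of $G^+$ with $k$ trees, each containing one root. The duals of the edges outside $Y$ form a connected spanning subgraph of the dual graph. Indeed, any nonempty cut of the dual corresponds to a subgraph of $G^+$ with even degrees, and this subgraph contains a cycle. Choose $Y'\subseteq E^+\setminus Y$ whose duals form a spanning tree. If $G^+$ has $\varphi$ faces, then by Euler's formula the number of edges outside $Y\cup Y'$ is
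\[
|E^+|-(|V^+|-k)-(\varphi-1)=g+k-1.
\]
For each such edge $uv$, we put in $\Pi$ the walk that follows $Y$ from a root to $u$, traverses $uv$, and follows $Y$ from $v$ to a root.

A tension sums to zero along closed walks and along walks between roots. Conversely, suppose that $x$ sums to zero along the facial walks and the walks of $\Pi$. There is a unique tension $x'$ that agrees with $x$ on $Y$. The map $z=x-x'$ vanishes on $Y$ and sums to zero along the same walks. The walks of $\Pi$ show that $z$ vanishes outside $Y'$. If $z\neq 0$, then the duals of the edges in its support form a nonempty forest. A leaf of this forest is a face whose facial walk meets the support exactly once, and so has a nonzero sum. Hence $z=0$.\qed
\end{proof}

We call the facial walks and the walks of $\Pi$ the \emph{test walks}. The \emph{signature} $\sigma(x)$ is the list of the values $x(\pi)$ over all test walks $\pi$. Thus $\sigma(x+x')=\sigma(x)+\sigma(x')$, and $x$ is a tension exactly when $\sigma(x)=0$. In dual terms, the faces with a nonzero value are the joint-vertices at which $x$ must still be attached to something, and the values on $\Pi$ record its homology.

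We also need a bound on tree-width. We use the fact that a graph with $\nu$ vertices and Euler genus at most $g$ has tree-width $O(\sqrt{(g+1)\nu})$ \cite{DMW}. The proof below combines it with the root-path argument of \cite{Eppstein00}, in the manner of the Voronoi separators of \cite{MP}.

\begin{lemma}\label{lemTw}
Let $Q$ be a connected simple graph of Euler genus at most $g$, in which every vertex is at distance at most $\rho\geq 1$ from one of $k$ given vertices. Then $Q$ has tree-width $O(\rho\,\omega)$.
\end{lemma}
\begin{proof}
We may assume that $Q$ has an edge. Embed $Q$ cellularly in a surface of Euler genus $g'\leq g$. Add a vertex inside each face, and join it to every corner of that face. All faces of the resulting graph $Q'$ are triangles. A breadth-first search from the $k$ given vertices yields a spanning forest $B$ of $Q'$, made of $k$ rooted trees of depth at most $\rho+1$.

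Let $D$ be the graph whose vertices are the triangles and whose edges are the duals of the edges outside $B$. As in the proof of Lemma \ref{lemTests}, $D$ consists of a spanning tree and $g'+k-1$ further edges. Repeatedly deleting vertices of degree 1 and suppressing vertices of degree 2 leaves either a single vertex or a multigraph of minimum degree at least 3. In both cases, at most $2(g+k)$ vertices remain. Undoing these operations does not raise the tree-width above the larger of 2 and its current value. Since $D$ is embedded in the surface, it therefore has a tree decomposition of width $O(\omega)$.

For a vertex $v$ of $Q'$, let $D_v$ be the set of triangles incident with a descendant of $v$ in $B$, where $v$ counts as its own descendant. We show, by induction from the leaves of $B$, that $D_v$ is connected in $D$. Two consecutive triangles around $v$ share an edge $vu$. If this edge is not in $B$, then they are adjacent in $D$. If it joins $v$ to a child $u$, then both lie in the connected set $D_u\subseteq D_v$. The only remaining possibility is the edge of $B$ from $v$ to its parent, which occurs at most once in the cyclic order. So all the triangles around $v$ lie in one component of $D_v$. This component contains $D_u$ for every child $u$, and hence it is all of $D_v$.

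Now replace each bag of the decomposition of $D$ by the set of vertices $v$ such that $D_v$ meets this bag. The new bags containing $v$ form a subtree, because $D_v$ is connected. The two ends of any edge of $Q'$ lie in a common bag, because the edge lies on a triangle. Each triangle contributes at most $3(\rho+2)$ vertices to a bag. We have thus obtained a tree decomposition of $Q'$ of width $O(\rho\,\omega)$.\qed
\end{proof}

\section{Description and proof of the algorithm}\label{sectAlgo}

\subsection{A recursive description of optimal solutions}\label{sectStruct}

Fix a minimum multicut $S^*$, and a map $\lambda$ given by Lemma \ref{lemLabels}. We give the label $\emptyset$ to the roots, and define the tension $x^*$ by $x^*(e)=\lambda(v)-\lambda(u)$ for each edge $e$ oriented from $u$ to $v$. By Lemma \ref{lemLabels}, $S^*$ covers $x^*$, and $x^*(e_t)\in\Lambda_t$ for every terminal $t$.

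We partition $V^+$ into \emph{regions}. Each root and each vertex of $S^*$ is a region by itself. For each label $L$, the connected components of the subgraph of $G$ induced by $\{v\in V\setminus S^*:\lambda(v)=L\}$ are regions too. Each region $R$ thus has a label $\lambda(R)$. An edge of $G^+$ is \emph{active} if its ends lie in different regions, which are then \emph{adjacent}. All spokes are active, and $x^*$ vanishes on inactive edges.

\begin{lemma}\label{lemRadius}
In the adjacency graph of the regions, every region is at distance at most $h+2$ from a root.
\end{lemma}
\begin{proof}
A region that contains a terminal is adjacent to a root.

Let $R$ be a region with a nonempty label. By Lemma \ref{lemLabels}, some path of $G-S^*$ leads from a terminal to $R$, and has nonempty and nondecreasing labels. The vertices of label $\lambda(R)$ form a final segment of this path, and this segment lies in $R$. Hence $R$ contains a terminal, or is adjacent to a region whose label is nonempty and strictly contained in $\lambda(R)$. By the definition of $h$, it follows that $R$ is at distance at most $h$ from a root.

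Next, let $v$ be a vertex of $S^*$. Since weights are positive, $S^*\setminus\{v\}$ is not a multicut. So, for some edge $(s,t)$ of $H$, there is a path from $s$ to $t$ that meets $S^*$ only in $v$. The vertex preceding $v$ on this path is reachable from $s$ in $G-S^*$, and so its label contains $t$. Thus $\{v\}$ is at distance at most $h+1$ from a root.

Finally, consider a region in $V\setminus S^*$ with label $\emptyset$ and no terminal. As $G$ is connected, this region has a neighbor in $G$ outside itself. That neighbor belongs to $S^*$ or has a nonempty label, which gives the bound $h+2$.\qed
\end{proof}

An active edge \emph{touches} the two regions containing its ends, and the one or two faces of $G^+$ on which it lies. A set $A$ of active edges \emph{splits} a region or a face if that region or face is touched both by an edge in $A$ and by an active edge outside $A$.

\begin{lemma}\label{lemTree}
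There is an absolute constant $c$ such that the following holds with $m=\lceil c\,h\,\omega\rceil$. There is a rooted binary tree, whose leaves are the active edges, such that the set of leaves below any node splits at most $m$ regions and at most $m$ faces.
\end{lemma}
\begin{proof}
Let $Q$ be the graph whose vertices are the regions, the active edges, and the faces touched by active edges, with each active edge joined to everything it touches. To draw $Q$ on the surface, subdivide each active edge, join a point inside each touched face to the subdivision vertices on its boundary, contract each region, and delete loops and parallel edges. So $Q$ is connected and has Euler genus at most $g$. By Lemma \ref{lemRadius}, all its vertices are at distance at most $2h+6$ from the roots. By Lemma \ref{lemTw}, it has a tree decomposition of width $O(h\omega)$.

In every bag, replace each active edge by its at most four neighbors in $Q$. For a suitable $c$, the bags now have at most $m$ elements. The bags containing a region or a face $y$ are those that formerly contained $y$ or a neighbor of $y$, so they still form a subtree. For each active edge $e$, attach a new leaf representing $e$ to a node whose bag formerly contained $e$. The bag of this leaf consists of the regions and faces touched by $e$. Root the tree at an original node, and make it binary by duplicating original nodes.

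If the set of new leaves below a node splits $y$, then $y$ occurs in bags both inside and outside the subtree of this node. So $y$ belongs to the bag of the node. It remains to delete the nodes whose subtree contains no new leaf, and to bypass the nodes with a single child.\qed
\end{proof}

We now define the partial solutions handled by the algorithm. A \emph{state} is a triple $(U,Z,\tau)$, where $U\subseteq T$, $Z\subseteq V$, and $\tau$ assigns an element of $\Gamma$ to each test walk. Here $U$ is the set of terminals that have received a label, and $Z$ is a set of deleted vertices that have not yet been paid for. A set $S\subseteq V\cup E$ \emph{realizes} this state if there is a map $x:E^+\rightarrow\Gamma$, called a \emph{witness}, such that:
\begin{itemize}
\item $\sigma(x)=\tau$;
\item $x(e_t)\in\Lambda_t$ for $t\in U$, and $x(e_t)=0$ for $t\in T\setminus U$;
\item $S\cup Z$ covers $x$.
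\end{itemize}
A state $(U,Z,\tau)$ is \emph{small} if:
\begin{enumerate}
\item[(a)] $|Z|\leq m$;
\item[(b)] at most $m$ sectors lie between the spoke of a terminal in $U$ and the spoke of a terminal outside $U$;
\item[(c)] $\tau$ is nonzero on at most $m$ facial walks;
\item[(d)] there is a set of at most $m$ labels such that every value of $\tau$ is a combination of these labels, with integer coefficients of absolute value at most $2|E^+|$.
\end{enumerate}

Let $A$ be a set of active edges. Let $x_A$ be equal to $x^*$ on $A$ and to zero elsewhere, let $U_A=\{t\in T:e_t\in A\}$, and let $Z_A$ be the set of vertices $v\in S^*$ such that $A$ splits $\{v\}$. We call $(U_A,Z_A,\sigma(x_A))$ the \emph{state of $A$}. The following lemma is the key to the algorithm.

\begin{lemma}\label{lemSmall}
If $A$ splits at most $m$ regions and at most $m$ faces, then the state of $A$ is small.
\end{lemma}
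\begin{proof}
Property (a) is immediate. Property (b) holds because every sector it counts is split by $A$.

If a face is not split, then $A$ contains either none or all of the active edges on its facial walk $\pi$. In the first case $x_A(\pi)=0$, and in the second case $x_A(\pi)=x^*(\pi)=0$. This proves (c).

For (d), let $\pi$ be any test walk. For a region $R$, let $a_R$ be the number of steps of $\pi$ that enter $R$ through an edge of $A$, minus the number of steps that leave $R$ through an edge of $A$. A step from $R$ to $R'$ through an edge of $A$ contributes $\lambda(R')-\lambda(R)$ to $x_A(\pi)$. Therefore
\[
x_A(\pi)=\sum_R a_R\,\lambda(R),
\]
and $|a_R|\leq 2|E^+|$ since $\pi$ uses each edge at most twice. The roots contribute nothing, because their label is zero. Let $R$ be any other region, and suppose that it is not split. If no edge of $A$ touches $R$, then $a_R=0$. Otherwise, every edge with exactly one end in $R$ belongs to $A$. As $\pi$ is closed or has both ends at roots, it enters $R$ as often as it leaves $R$, and again $a_R=0$. So only the labels of the split regions appear in the sum, and this set of labels does not depend on $\pi$.\qed
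\end{proof}

\subsection{Algorithmic aspects}

We first count the small states. There are $n^{O(m)}$ choices for $Z$. The set $U$ is determined by the sectors counted in (b), together with the membership of one fixed terminal of each face $F_i$. This gives $2^kn^{O(m)}$ choices. To specify $\tau$, we choose at most $m$ faces and at most $m$ labels. We then choose at most $m$ coefficients for each of these faces and for each of the $g+k-1$ walks of $\Pi$. In the undirected case, only the parity of a coefficient matters. Hence the small states can be enumerated from at most
\begin{equation}\label{eqCount}
M=2^k\,n^{O(m)}\,|\Lambda|^{m}\,\kappa^{m(m+g+k)}
\end{equation}
descriptions, where $\kappa=2$ in the undirected case and $\kappa=4|E^+|+1$ in the directed case.

The next lemma plays the role of the replacement step of \cite{Bentz12}: the way two partial solutions combine depends only on their states.

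\begin{lemma}\label{lemMerge}
Let $S_1$ and $S_2$ realize $(U_1,Z_1,\tau_1)$ and $(U_2,Z_2,\tau_2)$ respectively, with $U_1\cap U_2=\emptyset$, and let $Z\subseteq Z_1\cup Z_2$. Then
\[
S=S_1\cup S_2\cup\bigl((Z_1\cup Z_2)\setminus Z\bigr)
\]
realizes $(U_1\cup U_2,Z,\tau_1+\tau_2)$.
\end{lemma}
\begin{proof}
Let $x_1$ and $x_2$ be witnesses, and let $x=x_1+x_2$. Its signature is $\tau_1+\tau_2$. Its values on the spokes are as required, since $U_1$ and $U_2$ are disjoint. The set $S\cup Z$ contains $S_1\cup Z_1$ and $S_2\cup Z_2$, so it covers both $x_1$ and $x_2$. It thus covers $x$, because a sum of free elements is free.\qed
\end{proof}

A realization $S$ of a state $(U,Z,\tau)$ is \emph{elementary} if there is an edge $e=uv$ of $G^+$ such that:
\begin{itemize}
\item some witness vanishes outside $e$, and its value on $e$ is a difference of two labels;
\item $S\cup Z\subseteq\{e,u,v\}$;
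\item $U=\{t\}$ if $e$ is the spoke $e_t$, and $U=\emptyset$ if $e$ is not a spoke.
\end{itemize}
There are $O(n|\Lambda|^2)$ elementary realizations, and they can be listed directly.

The algorithm keeps a table with one entry for each small state. An entry is either empty or holds a subset of $V\cup E$; witnesses are not stored. To \emph{offer} a set to a state means to store it, provided that the state is small and that its entry is empty or holds a heavier set.

\begin{enumerate}
\item Compute $\Lambda$, $h$, $G^+$ and the test walks, and list the small states.
\item Offer each elementary realization to its state.
\item Repeat $|E^+|$ times: for every two stored sets, with states $(U_1,Z_1,\tau_1)$ and $(U_2,Z_2,\tau_2)$ such that $U_1\cap U_2=\emptyset$, and for every $Z\subseteq Z_1\cup Z_2$, offer the set given by Lemma \ref{lemMerge} to the state $(U_1\cup U_2,Z,\tau_1+\tau_2)$.
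\item Return the set stored for the state $(T,\emptyset,0)$.
\end{enumerate}

\begin{lemma}\label{lemCorrect}
The algorithm returns a minimum multicut.
\end{lemma}
\begin{proof}
By Lemma \ref{lemMerge}, every stored set realizes its state. A witness for $(T,\emptyset,0)$ is a tension by Lemma \ref{lemTests}. So any set stored for this state is a multicut, by Lemma \ref{lemCertificate}. It remains to show that this entry receives a set of weight at most $w(S^*)$.

Consider the tree of Lemma \ref{lemTree}, and identify each node with the set $A$ of leaves below it. By Lemma \ref{lemSmall}, the state of each node is small. Let $S_A$ consist of the edges of $S^*\cap A$, and of the vertices of $S^*$ all of whose incident active edges belong to $A$. (Every vertex of $S^*$ has an incident active edge, since $G$ is connected.) We claim that, if $A$ has height $j$, then after $j$ rounds of Step 3 the entry for the state of $A$ holds a set of weight at most $w(S_A)$.

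Suppose that $A=\{e\}$ is a leaf. Then $S_A\cup Z_A$ consists of the elements of $S^*$ among $e$ and its ends, and so it covers $x_A$. Hence $S_A$ is an elementary realization of the state of $A$, and it is offered in Step 2.

Suppose now that $A$ has children $A_1$ and $A_2$. Then $U_A$ is the disjoint union of $U_{A_1}$ and $U_{A_2}$. We also have $\sigma(x_A)=\sigma(x_{A_1})+\sigma(x_{A_2})$ and $Z_A\subseteq Z_{A_1}\cup Z_{A_2}$. The set $X=(Z_{A_1}\cup Z_{A_2})\setminus Z_A$ consists of the vertices of $S^*$ that have incident active edges in both $A_1$ and $A_2$, and none outside $A$. So $S_A$ is the disjoint union of $S_{A_1}$, $S_{A_2}$ and $X$. In round $j$, the algorithm combines the sets stored for the states of $A_1$ and $A_2$, with $Z=Z_A$. By induction, it offers to the state of $A$ a set of weight at most
\[
w(S_{A_1})+w(S_{A_2})+w(X)=w(S_A).
\]
This proves the claim.

The top node of the tree has height less than $|E^+|$, and its set $A$ contains all active edges. Thus $x_A=x^*$, the state of $A$ is $(T,\emptyset,0)$, and $S_A\subseteq S^*$.\qed
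\end{proof}

Each round examines at most $M^2$ pairs of entries, and at most $2^{2m}$ sets $Z$ for each pair. So the algorithm performs $(nM)^{O(1)}$ operations, and it only adds and compares weights. Since $k\geq 1$, we have $\omega\leq g+k$. In the undirected case, we substitute $m=O(\omega)$ and $\kappa=2$ in (\ref{eqCount}). In the directed case, we substitute $m=O(h\omega)$, $|\Lambda|=n^{O(h)}$ and $\kappa=O(n)$. We obtain:

\begin{theorem}\label{thmMain}
Consider \textsc{MinMC} with weights on edges and vertices, in a graph cellularly embedded in a surface of Euler genus $g$, with $k$ given faces covering the terminals. Let $\omega=\sqrt{(g+1)(g+k)}$.
\begin{enumerate}
\item An undirected instance can be solved in time $2^{O((g+k)\omega)}(nq)^{O(\omega)}$, where $q$ is the number of maximal independent sets of the demand graph.
\item A directed instance can be solved in time $n^{O(h^2(g+k)\omega)}$, where $h$ is the largest size of a chain of nonempty unions of out-neighborhoods in the demand graph.
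\end{enumerate}
\end{theorem}

For undirected \textsc{MinMCC}, the maximal independent sets of $H$ are the clusters, so $q\leq n$. For directed \textsc{MinMCC}, a nonempty label is either $T$ or the complement of a cluster, so $h\leq 2$. This answers the first two questions of the introduction:

\begin{corollary}
\textsc{MinMTC} and \textsc{MinMCC}, with weights on edges and vertices and with any number of terminals and clusters, can be solved in polynomial time when $g$ and $k$ are fixed. The running time is $2^{O((g+k)\omega)}n^{O(\omega)}$ in undirected graphs, and $n^{O((g+k)\omega)}$ in directed graphs.
\end{corollary}

For the third question, let $\ell K_2$ denote the graph made of $\ell$ disjoint edges.

\begin{corollary}
Let $\mathcal{H}$ be a class of undirected graphs closed under taking induced subgraphs, and consider \textsc{MinMC} restricted to demand graphs in $\mathcal{H}$. If $\ell K_2\notin\mathcal{H}$ for some $\ell$, then this problem can be solved in polynomial time for all fixed $g$ and $k$. Otherwise, it is \textbf{NP}-hard already for $g=0$ and $k=1$.
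\end{corollary}
\begin{proof}
Balas and Yu \cite{BY} proved that a graph on $|T|$ vertices with no induced $\ell K_2$ has $|T|^{O(\ell)}$ maximal independent sets. The first statement thus follows from Theorem \ref{thmMain}.

For the second statement, we reduce from the edge version of \textsc{MinMC} in stars, which is \textbf{NP}-hard \cite{GVY97}. For each demand $(s,t)$, attach one new leaf to $s$ and another to $t$, by edges heavier than the whole star. Replace the demand by the pair formed by these two leaves. The minimum multicuts are unchanged, and the new demand graph is a matching, so it belongs to $\mathcal{H}$. The new graph is a tree, and hence it embeds in the sphere with a single face.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} E. Balas and C.S. Yu. On graphs with polynomially solvable maximum-weight clique problem. Networks 19 (1989) 247--253.

\bibitem{Bentz12} C. Bentz. A polynomial-time algorithm for planar multicuts with few source-sink pairs. Proceedings IPEC (2012) 109--119. arXiv:1206.3999.

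\bibitem{Bentz19} C. Bentz. An FPT algorithm for planar multicuts with sources and sinks on the outer face. Algorithmica 81 (2019). arXiv:1708.05903.

\bibitem{CEN} E.W. Chambers, J. Erickson and A. Nayyeri. Minimum cuts and shortest homologous cycles. Proceedings SoCG (2009).

\bibitem{CM} C. Chekuri and V. Madan. Approximating multicut and the demand graph. Proceedings SODA (2017). arXiv:1607.07200.

\bibitem{ChenWu} D.Z. Chen and X. Wu. Efficient algorithms for $k$-terminal cuts on planar graphs. Algorithmica 38 (2004) 299--316.

\bibitem{CCMM} V. Cohen-Addad, \'E. Colin de Verdi\`ere, D. Marx and A. de Mesmay. Almost tight lower bounds for hard cutting problems in embedded graphs. Journal of the ACM 68 (2021). arXiv:1903.08603.

\bibitem{CdV} \'E. Colin de Verdi\`ere. Multicuts in planar and bounded-genus graphs with bounded number of terminals. Algorithmica 78 (2017) 1206--1224.

\bibitem{Dahlhaus} E. Dahlhaus, D.S. Johnson, C.H. Papadimitriou, P.D. Seymour and M. Yannakakis. The complexity of multiterminal cuts. SIAM Journal on Computing 23 (1994) 864--894.

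\bibitem{DW} S.E. Dreyfus and R.A. Wagner. The Steiner problem in graphs. Networks 1 (1971) 195--207.

\bibitem{DMW} V. Dujmovi\'c, P. Morin and D.R. Wood. Layered separators in minor-closed graph classes with applications. Journal of Combinatorial Theory, Series B 127 (2017) 111--147.

\bibitem{Eppstein00} D. Eppstein. Diameter and treewidth in minor-closed graph families. Algorithmica 27 (2000) 275--291.

\bibitem{Eppstein03} D. Eppstein. Dynamic generators of topologically embedded graphs. Proceedings SODA (2003).

\bibitem{EN} J. Erickson and A. Nayyeri. Minimum cuts and shortest non-separating cycles via homology covers. Proceedings SODA (2011).

\bibitem{EMV} R.E. Erickson, C.L. Monma and A.F. Veinott. Send-and-split method for minimum-concave-cost network flows. Mathematics of Operations Research 12 (1987) 634--664.

\bibitem{FHLM} J. Focke, F. H\"orsch, S. Li and D. Marx. Multicut problems in embedded graphs: the dependency of complexity on the demand pattern. Proceedings SoCG (2024). arXiv:2312.11086.

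\bibitem{GVY97} N. Garg, V.V. Vazirani and M. Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. Algorithmica 18 (1997) 3--20.

\bibitem{GVY04} N. Garg, V.V. Vazirani and M. Yannakakis. Multiway cuts in directed and node weighted graphs. Proceedings ICALP (1994).

\bibitem{JPvL} B.M.P. Jansen, M. Pilipczuk and E.J. van Leeuwen. A deterministic polynomial kernel for odd cycle transversal and vertex multiway cut in planar graphs. SIAM Journal on Discrete Mathematics 35 (2021).

\bibitem{KNvL} S. Kisfaludi-Bak, J. Nederlof and E.J. van Leeuwen. Nearly ETH-tight algorithms for planar Steiner tree with terminals on few faces. ACM Transactions on Algorithms 16 (2020).

\bibitem{KM} P.N. Klein and D. Marx. Solving planar $k$-terminal cut in $O(n^{c\sqrt{k}})$ time. Proceedings ICALP (2012).

\bibitem{Marx} D. Marx. A tight lower bound for planar multiway cut with fixed number of terminals. Proceedings ICALP (2012).

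\bibitem{MP} D. Marx and M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. ACM Transactions on Algorithms 18 (2022).

\bibitem{PvL} S. Pandey and E.J. van Leeuwen. Planar multiway cut with terminals on few faces. Proceedings SODA (2022). Full version: arXiv:2506.23399.

\bibitem{SE} Theoretical Computer Science Stack Exchange. Is Node Multiway Cut NP-complete on planar graphs when all terminals lie on the outer face? Question posted on November 14, 2011.

\bibitem{Tsukiyama} S. Tsukiyama, M. Ide, H. Ariyoshi and I. Shirakawa. A new algorithm for generating all the maximal independent sets. SIAM Journal on Computing 6 (1977) 505--517.

\end{thebibliography}

\end{document}
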